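\documentclass[preprint,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\MS}{\ensuremath{\overline{\rm MS}}}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\title{Two-Loop Fermionic Electroweak Corrections to $pp\to W^\pm\to\ell^\pm\nu$\\ Beyond the Logarithmic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the two-loop electroweak corrections with closed fermion loops to the amplitude for $q\bar q'\to\ell\nu$ in the Standard Model, at high energy and fixed angle. The result is analytic and complete at leading power. It contains all logarithms and the non-logarithmic term, with the full dependence on the scattering angle, on the top Yukawa coupling, and on the ratios of the $W$, $Z$ and top masses. We compare its ingredients with known results in simpler theories and evaluate it in the tail of the transverse mass distribution.
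\end{abstract}

\maketitle

\section{Introduction}

Charged-current Drell--Yan production tests the Standard Model (SM) in two regions. Near the resonance it determines the mass and width of the $W$ boson. At large transverse mass, $M_T$, it probes heavy charged bosons and contact interactions. In the second region the electroweak (EW) corrections are enhanced by Sudakov logarithms.

The complete ${\cal O}(\alpha)$ corrections were obtained by Dittmaier and Kr\"amer~\cite{DK} and by Baur and Wackeroth~\cite{BW}. The latter authors isolated the terms that the pole approximation omits. They found that these lower the LHC cross section by at least 20\% for $M_T>1.5$~TeV, and concluded that higher orders are needed there. Since then the QCD corrections have reached third order~\cite{N3LO}, and the two-loop mixed QCD--EW amplitude has been computed~\cite{mixed}.

Less is known at second order in the EW couplings. The leading and next-to-leading two-loop logarithms are available for general massless fermionic processes~\cite{DJP,LM}. Further logarithms follow from evolution equations~\cite{KMPS} or from effective field theory with one-loop matching~\cite{SCET}. For neutral currents, Ref.~\cite{JKPS} reached the linear logarithm, with the $W$--$Z$ mass difference neglected in that term. The fermion-loop correction to the form factor of a massive Abelian model is known including its constant~\cite{FKM}. More recently, the fermionic~\cite{FW,ADDV} and bosonic~\cite{Uso} two-loop corrections to \emph{neutral}-current amplitudes have been evaluated numerically, and the non-factorizable two-loop terms of the pole approximation have been derived~\cite{ABGS}. We know of no calculation of the two-loop EW \emph{charged}-current amplitude above the resonance that goes beyond logarithms and iterated self-energies.

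Here we give such a calculation for all diagrams with closed fermion loops, which form a gauge invariant class. The new terms are the linear logarithm for the physical mass spectrum and the entire non-logarithmic term. The calculation has three limitations. It concerns the virtual amplitude only. It omits two-loop diagrams without a fermion loop. It also neglects terms suppressed by powers of $M_Z^2/\hat s$ or $m_t^2/\hat s$, so it does not apply near the resonance.

We use the leading-power factorization of Ref.~\cite{SCET}. The treatment of fermion loops by dispersion relations and shifted propagator powers goes back to Refs.~\cite{KKKS,BBB}, and was applied to mass matching in QCD in Refs.~\cite{mass,BM}. The transfer of massless QCD results to the EW theory follows Refs.~\cite{KMPS,JKPS}.

Section~II states and derives the result. Section~III contains checks and a numerical illustration, and Sec.~IV our conclusions. The loop integrals are evaluated in the appendices.

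\section{The fermionic two-loop corrections: hard and mass-dependent contributions}

\subsection{The amplitude}

Consider $u(p_1)\bar d(p_2)\to\nu(p_3)\ell^+(p_4)$, with $\hat s=(p_1+p_2)^2$, $\hat t=(p_1-p_3)^2$ and $\hat u=(p_1-p_4)^2$ all large in magnitude compared with $m_t^2$. All fermions but the top quark are massless, and quark mixing is neglected in the loops. We work in $4-2\ep$ dimensions with four-dimensional external states. Masses are renormalized on shell. The couplings are \MS\ couplings of the full SM at the scale $\mu$:
\begin{equation}
(a,a',a_t)=\frac{(g^2,g'^2,y_t^2)}{16\pi^2},\qquad
s_w^2=1-c_w^2=\frac{a'}{a+a'},\qquad b=4a,\qquad b'=\frac{20}{3}a'.
\end{equation}
Here $b$ and $b'$ are the one-loop fermionic parts of $d\ln a/d\ln\mu^2$ and $d\ln a'/d\ln\mu^2$. We write $\zeta_n=\zeta(n)$ and
\begin{gather}
L=\ln\frac{\hat s}{\mu^2}-i\pi,\qquad
\lambda_{W,Z}=\ln\frac{M_{W,Z}^2}{\mu^2},\qquad \lambda_t=\ln\frac{m_t^2}{\mu^2},\nonumber\\
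X_t=\frac{\hat t}{\hat s},\qquad X_u=\frac{\hat u}{\hat s},\qquad
\ell_{t,u}=\ln|X_{t,u}|+i\pi,\qquad \ell_\pm=\ell_t\pm\ell_u .
\end{gather}

The photonic infrared poles are removed by the minimal subtraction factor $Z_\gamma$ of massless QED~\cite{IR}. This factor is written in terms of the coupling of that theory, which is related to the SM couplings by the decoupling relation in $4-2\ep$ dimensions. The finite amplitude is
\begin{equation}
Z_\gamma^{-1}{\cal M}={\cal M}^{(0)}\Big[1+\delta_B^{(1)}+\delta_F^{(1)}
+\big(\delta_F^{(1)}\big)^2+\delta_F^{(2)}+\delta_B^{(2)}+\dots\Big],
\label{eq:amp}
\end{equation}
with ${\cal M}^{(0)}=\frac{g^2}{2\hat s}V_{ud}^*\,[\bar v_2\gamma^\mu P_Lu_1][\bar u_3\gamma_\mu P_Lv_4]$. The subscripts $B$ and $F$ denote terms with no and with one fermion loop, counterterms included. In our notation the known one-loop terms are
\begin{equation}
\delta_F^{(1)}=b\left(L-\tfrac53\right),\qquad
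\delta_B^{(1)}=h^{(1)}+{\cal D}[d^{(1)}].
\end{equation}
The terms with two fermion loops are the square shown in Eq.~(\ref{eq:amp}). Our main result is
\begin{equation}
\boxed{\;\delta_F^{(2)}=h^{(2)}+{\cal D}[d^{(2)}]
+\left(L-\tfrac53\right)\Big\{b\,{\cal D}[d^{(1)}]-\frac{a'}{3}(b'-b)\lambda_W\ell_-\Big\}.\;}
\label{eq:main}
\end{equation}

The \emph{hard} terms do not depend on the masses. They read
\begin{align}
h^{(1)}={}&Cv_0+a\,k_0+c_t\,[R_0(X_t)-4L\ell_t]+4c_uL\ell_u,\label{eq:h1}\\
h^{(2)}={}&\tilde Cv_1+b\left(L-\tfrac53\right)(Cv_0+2a\,k_0)
+2ab\left(5L-\tfrac{115}{6}-14\zeta_3\right)\nonumber\\
&+a\left(3a+\tfrac13a'\right)\left(3L-\tfrac{55}{4}+12\zeta_3\right)
+a\,a_t\left(\tfrac{51}{8}-\tfrac32L\right)\nonumber\\
&+\tilde c_t\,[R_1(X_t)-E_1(X_t)]+\tilde c_u\,E_1(X_u).\label{eq:h2}
\end{align}
The coupling factors are
\begin{equation}
C=\tfrac32a+\tfrac5{18}a',\quad \tilde C=\tfrac32ab+\tfrac5{18}a'b',\quad
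c_{t,u}=\pm\frac a2-\frac{a'}6,\quad \tilde c_{t,u}=\pm ab-\frac{a'}{6}(b+b').
\end{equation}
The angle-independent functions are
\begin{align}
v_0&=-L^2+3L-8+\zeta_2,\qquad k_0=\tfrac{166}{9}+2\pi^2-\tfrac{43}{6}L,\nonumber\\
v_1&=-\tfrac13L^3+\tfrac{19}{6}L^2-\left(\tfrac{209}{18}+2\zeta_2\right)L
+\tfrac{4085}{216}+\tfrac{23}{6}\zeta_2+\tfrac13\zeta_3 .
\end{align}
With $\ell=\ell_{t,u}$ for $X=X_{t,u}$, the angular functions are
\begin{align}
R_0&=\frac{2\ell}{1+X}-\frac{1+2X}{(1+X)^2}(\ell^2+\pi^2),\qquad
R_1=\Big(L-\frac83+\frac\ell3\Big)R_0-\frac53\,\frac{\ell^2+\pi^2}{1+X},\nonumber\\
E_1&=\ell\left(3L^2-\tfrac{20}{3}L+\tfrac{28}{9}-\pi^2\right)-\tfrac13\ell^3+2\Phi,\nonumber\\
\Phi&=\tfrac12(\ell^2+\pi^2)\ln(1+X)+\ell\,{\rm Li}_2(-X)-{\rm Li}_3(-X).
\label{eq:ang}
\end{align}

The \emph{mass-dependent} terms are built from three functions $d=(d_W,d_3,d_B)$. These belong to the exchange of $W^\pm$, $W^3$ and the hypercharge field $B$. Each is linear in $L$, with slope $\eta_i=\partial d_i/\partial L$, and
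\begin{equation}
{\cal D}[d]=a\Big[d_W+\tfrac12d_3+\tfrac12(\eta_W+\eta_3)\ell_+\Big]
+a'\Big[\tfrac5{18}d_B-\tfrac16(\eta_W+\eta_B)\ell_-\Big].
\label{eq:D}
\end{equation}
In terms of mass eigenstates, $d_W=d_{WW}$ and
\begin{equation}
d_3=c_w^2d_{ZZ}+2s_wc_wd_{\gamma Z}+s_w^2d_{\gamma\gamma},\qquad
d_B=s_w^2d_{ZZ}-2s_wc_wd_{\gamma Z}+c_w^2d_{\gamma\gamma}.
\label{eq:rot}
\end{equation}
At one loop $d^{(1)}_{\gamma Z}=d^{(1)}_{\gamma\gamma}=0$, and $d^{(1)}_{VV}=F_0(\lambda_V)$ for $V=W,Z$, where
\begin{equation}
F_0(\lambda)=2\lambda L-\lambda^2-3\lambda+\tfrac92-5\zeta_2 .
\end{equation}
At two loops, $d^{(2)}_{WW}$, $d^{(2)}_{ZZ}$ and $d^{(2)}_{\gamma Z}$ are sums over the corresponding rows of Table~\ref{tab:loops}. Each row contributes its weight times
\begin{align}
F_1={}&\left(\lambda^2-\tfrac{10}{3}\lambda\right)L+\left(\tfrac{28}{9}-2\zeta_2-2N_1\right)(L-\lambda)
-\tfrac23\lambda^3+\tfrac16\lambda^2+\left(\tfrac{73}{9}-2\zeta_2\right)\lambda\nonumber\\
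&+3N_1-2N_2-\tfrac{2015}{216}+\tfrac{53}{6}\zeta_2-\tfrac13\zeta_3 .
\label{eq:F1}
\end{align}
Here $\lambda=\lambda_W$ for $WW$ and $\lambda=\lambda_Z$ otherwise. The numbers $N_1$ and $N_2$ are the coefficients of $w$ and $w^2$ in the Laurent expansion of the tabulated function $N(w)$ at $w=0$. The table uses $x_V=M_V^2/m_t^2$ and
\begin{equation}
{\cal R}_{tb}(w)=\frac{3}{w(1+w)(3+w)},\qquad
{\cal R}_v(w)=\frac{6\,\Gamma(2+w)^2}{w\,\Gamma(4+2w)},\qquad
{\cal R}_a(w)=\frac{{\cal R}_v(w)}{1+w}.
\label{eq:R}
\end{equation}
Its series converge geometrically, with ratios $x_W\approx0.22$ and $x_Z/4\approx0.07$. Finally, $d^{(2)}_{\gamma\gamma}=\frac{16}{9}as_w^2F_\gamma$, with
\begin{equation}
F_\gamma=-\left(\lambda_t^2+\tfrac{10}{3}\lambda_t+\tfrac{28}{9}\right)L+\tfrac13\lambda_t^3
+\tfrac{19}{6}\lambda_t^2+\left(\tfrac{121}{18}+3\zeta_2\right)\lambda_t
+\tfrac{875}{72}+\tfrac52\zeta_2-\tfrac{13}{3}\zeta_3 .
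\label{eq:Fg}
\end{equation}

\begin{table}
\caption{Fermion-loop insertions, with $v_t=\frac14-\frac23s_w^2$. Sums run over $k\ge0$. The decimal entries refer to the masses of Sec.~III\,A.}
\label{tab:loops}
\begin{ruledtabular}
\begin{tabular}{llllrr}
line & loop & weight & $N(w)$ & $N_1$ & $N_2$\\ \hline
$WW$ & massless & $3a$ & $(1-w)\pi\cot\pi w$ & $-2\zeta_2$ & $2\zeta_2$\\
$WW$ & $tb$ & $a$ & $\sum(k+1)x_W^{k+w}{\cal R}_{tb}(k+w)$ & $4.09$ & $-4.83$\\
$ZZ$ & massless & $\frac{a}{c_w^2}\big(\frac72-\frac{20}{3}s_w^2+\frac{80}{9}s_w^4\big)$ & $(1-w)\pi\cot\pi w$ & $-2\zeta_2$ & $2\zeta_2$\\
$ZZ$ & top, vector & $4av_t^2/c_w^2$ & $\sum(k+1)x_Z^{k+w}{\cal R}_{v}(k+w)$ & $3.98$ & $-3.61$\\
$ZZ$ & top, axial & $a/(4c_w^2)$ & $\sum(k+1)x_Z^{k+w}{\cal R}_{a}(k+w)$ & $8.12$ & $-12.32$\\
$\gamma Z$ & massless & $\frac{as_w}{c_w}\big(\frac{10}{3}-\frac{80}{9}s_w^2\big)$ & $\pi\cot\pi w$ & $-2\zeta_2$ & $0$\\
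$\gamma Z$ & top & $\frac{8as_w}{3c_w}v_t$ & $\sum x_Z^{k+w}{\cal R}_{v}(k+w)$ & $4.20$ & $-4.07$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The mass-dependent contribution}

Up to power corrections the amplitude factorizes as ${\cal M}={\bf D}_0{\cal M}_h$~\cite{SCET}. Here ${\cal M}_h$ is the amplitude of the unbroken theory, with all masses set to zero. The operator ${\bf D}_0$ acts on the gauge indices of the four fermions. It is the sum of the soft and collinear graphs, including wave function factors, and contains all the masses. Let ${\bf Z}$ be the minimal infrared subtraction operator of the unbroken theory. Then
\begin{equation}
Z_\gamma^{-1}{\cal M}={\bf D}H,\qquad H={\bf Z}^{-1}{\cal M}_h,\qquad
{\bf D}=Z_\gamma^{-1}{\bf D}_0{\bf Z},
\end{equation}
and both ${\bf D}$ and $H$ are finite. Since ${\bf D}$ has no one-loop fermionic term, the two-loop terms with one fermion loop are
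\begin{equation}
H_F^{(2)}+{\bf D}_F^{(2)}H^{(0)}+{\bf D}^{(1)}H_F^{(1)}.
\label{eq:three}
\end{equation}

\paragraph{Reduction to single exchange.}
A fermion loop joined to the external lines by three gauge bosons first enters ${\bf D}_0$ at three loops. Scalars do not couple to the massless external fermions. Hence ${\bf D}_F^{(2)}$ comes from the one-loop graphs with a self-energy inserted in the boson line. The $k^\mu k^\nu$ part of the insertion drops out, because ${\cal M}_h$ is a gauge singlet. Tadpoles are absorbed by the on-shell masses, so the Higgs mass does not appear.

A soft exchange between legs $i$ and $j$ is proportional to $T_i^VT_j^{V'}$, where the generators include the couplings. A collinear graph on leg $i$ is proportional to $T_i^VT_i^{V'}$. The integrals are those of the two-leg form factor. Using $\sum_jT_j^V=0$ on ${\cal M}_h$, the graphs therefore add up to
\begin{equation}
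-\frac{1}{16\pi^2}\sum_{V,V'}\sum_{i<j}T_i^VT_j^{V'}\,d_{VV'}(L_{ij}).
\label{eq:dip}
\end{equation}
Here $d_{VV'}$ is the soft and collinear part of the form factor with the propagator $VV'$. The arguments are $L_{12}=L_{34}=L$, $L_{13}=L_{24}=L+\ell_t$ and $L_{14}=L_{23}=L+\ell_u$.

Write $H=H_\tau\,t^a\otimes t^a+H_1\,1\otimes1$, where the isospin matrices act on the quark and lepton lines. The charged-current amplitude is the coefficient of $t^1\otimes t^1+t^2\otimes t^2$. In Eq.~(\ref{eq:dip}) the terms $d(L)$ multiply $\frac12\sum_iT_i^VT_i^{V'}$. With the hypercharges $\frac16$ and $-\frac12$ this gives $a(d_W+\frac12d_3)+\frac5{18}a'd_B$.

For a generator $T$, the slope $\eta$ multiplies the map
\begin{equation}
A\otimes A'\to\ell_t\,(AT\otimes TA'+TA\otimes A'T)-\ell_u\,(AT\otimes A'T+TA\otimes TA').
\end{equation}
Mixed $W^3B$ exchange does not contribute, because $\{t^3,t^{1,2}\}=0$. The charged-current component of the slope terms is thus
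\begin{equation}
\Big[\frac a2(\eta_W+\eta_3)\ell_+-\frac{a'}{6}\eta_B\ell_-\Big]H_\tau+2a\,\eta_W\ell_-H_1 .
\end{equation}
At tree level $H_1/H_\tau=-a'/(12a)$, which gives Eq.~(\ref{eq:D}). One fermion loop multiplies $H_\tau$ by $b(L-\frac53)$ and $H_1$ by $b'(L-\frac53)$. Since $\eta_W^{(1)}=2\lambda_W$, Eq.~(\ref{eq:three}) takes the form of Eq.~(\ref{eq:main}). Equation~(\ref{eq:rot}) is the rotation from $(W^3,B)$ to $(Z,\gamma)$.

\paragraph{Two moments of the propagator.}
Let $P(\kappa)$ be the exchanged propagator at Euclidean squared momentum $\kappa$. Appendix~\ref{app:kernel} shows that the unsubtracted function $d$ is
\begin{align}
d[P]&=2n_\ep\int_0^\infty d\kappa\,\Big(\frac{\mu^2}{\kappa}\Big)^{\ep}P(\kappa)
\Big[\ln\frac{\kappa}{\mu^2}-L+h_\ep\Big],\label{eq:kernel}\\
n_\ep&=\frac{e^{\ep\gamma_E}}{\Gamma(1-\ep)}=1-\tfrac12\zeta_2\ep^2-\tfrac13\zeta_3\ep^3+\dots,\nonumber\\
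h_\ep&=\gamma_E+\psi(3-\ep)+\frac{\ep}{1-\ep}
=\tfrac32+\left(\tfrac94-\zeta_2\right)\ep+\left(\tfrac{17}{8}-\zeta_3\right)\ep^2+\dots\nonumber
\end{align}
For $P=1/(\kappa+M^2)$ the finite part is $F_0$.

Now let $P$ be the correction to a propagator from one renormalized fermion loop, divided by its weight. Each Weyl fermion with couplings $q_V,q_{V'}$ contributes $\frac23q_Vq_{V'}/(16\pi^2)$ to the weight. For the fermions other than the top quark, $\sum T_3^2=\frac{21}{4}$, $\sum T_3Q=5$ and $\sum Q^2=\frac{40}{3}$. These sums and the top couplings give the weights in Table~\ref{tab:loops}.

At large $\kappa$, up to terms smaller by a power of $\kappa$, $P$ equals
\begin{align}
P_\infty&=\frac{1-f\,(\mu^2/\kappa)^\ep}{\ep\,\kappa},\label{eq:Pinf}\\
f&=\frac{6e^{\ep\gamma_E}\Gamma(1+\ep)\Gamma(2-\ep)^2}{\Gamma(4-2\ep)}
=1+\tfrac53\ep+\left(\tfrac{28}{9}-\tfrac12\zeta_2\right)\ep^2
+\left(\tfrac{164}{27}-\tfrac56\zeta_2-\tfrac73\zeta_3\right)\ep^3+\dots\nonumber
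\end{align}
The part $\theta(\kappa-\mu^2)P_\infty$ contributes to Eq.~(\ref{eq:kernel})
\begin{align}
n_\ep\Big[\frac{2-f/2}{\ep^3}+\frac{(2-f)(h_\ep-L)}{\ep^2}\Big]
={}&\frac{3}{2\ep^3}+\frac{\frac23-L}{\ep^2}+\frac{\frac53L-\frac{65}{36}-\frac32\zeta_2}{\ep}\nonumber\\
&+\tfrac{28}{9}L+K_0+{\cal O}(\ep),
\label{eq:poles}
\end{align}
where $K_0=-\frac{2015}{216}+\frac52\zeta_2-\frac13\zeta_3$. The poles cancel against ${\bf Z}$. If the line contains a massive boson, the rest of the integral converges at $\ep=0$. It can be expressed through the Mellin transform of the four-dimensional propagator,
\begin{equation}
\tilde P(w)=\int_0^\infty d\kappa\,\Big(\frac{\mu^2}{\kappa}\Big)^wP(\kappa)
=\frac1{w^2}-\frac{5}{3w}+P_0+P_1w+\dots
\end{equation}
The two pole terms are exactly the transform of $\theta(\kappa-\mu^2)P_\infty$. The finite part of $d[P]$ is therefore
\begin{equation}
\left(\tfrac{28}{9}-2P_0\right)L+3P_0-2P_1+K_0 .
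\label{eq:master}
\end{equation}

\paragraph{Evaluation of the moments.}
Let $M$ be the boson mass, and take $\mu=M=1$ at first. Massless loops give
\begin{equation}
P_{VV}=\frac{\kappa\ln\kappa}{(\kappa+1)^2}-\frac{5/3}{\kappa+1},\qquad
P_{\gamma Z}=\frac{\ln\kappa-5/3}{\kappa+1}.
\end{equation}
For loops with a top quark, the threshold lies above $M$ and the mass counterterm removes the double pole. Hence
\begin{equation}
P=\frac{z}{\kappa+1}+\int\frac{d\sigma}{\sigma}\,\frac{r(\sigma)}{(1-1/\sigma)^n}\,\frac1{\kappa+\sigma},
\label{eq:disp}
\end{equation}
where $z$ is a constant, $n=2$ for $VV$, and $n=1$ for $\gamma Z$. With $y=m_t^2/\sigma$, the normalized absorptive parts above threshold are
\begin{equation}
r_{tb}=(1-y)^2(1+y/2),\qquad r_v=(1+2y)\sqrt{1-4y},\qquad r_a=(1-4y)^{3/2}.
\end{equation}
Their moments $\int dy\,y^{w-1}r$ are the functions in Eq.~(\ref{eq:R}).

We now use $\int_0^\infty d\kappa\,\kappa^{-w}/(\kappa+\sigma)=\sigma^{-w}\pi/\sin\pi w$ and expand $(1-1/\sigma)^{-n}$. In every case $\tilde P$ equals $\pi/\sin\pi w$ times the sum of $N(w)$ and a constant. The constant is fixed by the pole $-5/(3w)$. A general value of $\mu$ adds $\lambda/(\kappa+M^2)$ to $P$, so that
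\begin{equation}
\tilde P(w)=\frac{\pi e^{-w\lambda}}{\sin\pi w}\Big[\frac1w-\frac53+\lambda+N_1w+N_2w^2+\dots\Big].
\end{equation}
Inserting its coefficients in Eq.~(\ref{eq:master}) gives Eq.~(\ref{eq:F1}).

It remains to treat the $\gamma\gamma$ line. Massless loops there are scaleless, and their share of ${\bf Z}$ cancels against $Z_\gamma$. For the top loop $P=-\Pi(\kappa)/\kappa$, with $\Pi(0)=-\lambda_t+{\cal O}(\ep)$. We add the scaleless term $\Pi(0)/\kappa$, which makes the integral converge at small $\kappa$. The part of this term with $\kappa>\mu^2$ adds
\begin{equation}
\Pi(0)\Big[\frac{2}{\ep^2}+\frac{3-2L}{\ep}+\frac92-3\zeta_2\Big]
\end{equation}
to Eq.~(\ref{eq:poles}). The two pole terms, with the full $\ep$ dependence of $\Pi(0)$, cancel against the decoupling correction to the coupling in $Z_\gamma^{-1}$. What is left is $-\lambda_t(\frac92-3\zeta_2)$ plus Eq.~(\ref{eq:master}), where $P_0$ and $P_1$ are now the coefficients of $w^0$ and $w$ in
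\begin{equation}
\frac{\pi e^{-w\lambda_t}}{\sin\pi w}{\cal R}_v(w)
=e^{-w\lambda_t}\Big[\frac1{w^2}-\frac5{3w}+\frac{28}{9}+\Big(2\zeta_3-\frac{164}{27}\Big)w+\dots\Big].
\end{equation}
This gives Eq.~(\ref{eq:Fg}).

\subsection{The hard contribution}

We need $H_\tau$ in the massless theory and use the Feynman gauge. Corrections to the external legs are scaleless. A closed trace that is odd in $\gamma_5$ can contribute only in a triangle inserted in a vertex. Adding the two orientations of the triangle makes this term proportional to ${\rm tr}\,T^A\{T^B,T^C\}$. That trace vanishes for each generation, including the third, because the top quark is massless in $H$. Each Weyl loop therefore counts as half of a vector-coupled Dirac loop.

The diagrams with one fermion loop fall into five classes.

\paragraph{Abelian vertex corrections.}
After commutators of generators are moved to class (e) below, these are corrections to the massless form factor. For Casimir $C_F$ and $\hat a=\alpha_s/4\pi$, the \MS\ form factor has the one-loop term $\hat aC_Fv_0$ and the fermionic two-loop term $\frac43\hat a^2T_Fn_fC_Fv_1$~\cite{BNP}. The sum over both fermion lines and both gauge groups gives $\tilde Cv_1$. A fermion loop on the $s$-channel line gives $b(L-\frac53)Cv_0$.

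\paragraph{Gauge boson exchange inside the fermion loop.}
Commutators are again moved to class (e). The two-loop Abelian vacuum polarization~\cite{BKT} replaces $L-\frac53$ by $L-\frac53+C_i(3L-\frac{55}{4}+12\zeta_3)$ for a doublet with $C_i=\frac34a+Y_i^2a'$. Each of the twelve doublets has weight $a/3$, and $\frac13\sum_iC_i=3a+\frac13a'$.

\paragraph{Diagrams with scalars.}
The Higgs doublet contributes $\frac a6(L-\frac83)$ at one loop. Its product with the fermion loop occurs twice in the Dyson series. The irreducible Yukawa diagrams give $aa_t(\frac{51}{8}-\frac32L)$, as shown in Appendix~\ref{app:yuk}.

\paragraph{Boxes.}
The two boxes carry the factors $T^BT^A\otimes T^AT^B$ and $T^BT^A\otimes T^BT^A$. Their isotriplet projections, relative to the Born term, are $c_t$ and $c_u$. A fermion loop on either boson line turns these into $\tilde c_t$ and $\tilde c_u$. Appendix~\ref{app:box} shows that the boxes give the last line of Eq.~(\ref{eq:h2}), plus an angle-independent multiple of $\tilde c_t-\tilde c_u=C_Aab$, with $C_A=2$.

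\paragraph{The non-Abelian remainder.}
This class contains the commutator terms and the box remainder just mentioned. It also contains all graphs with gauge boson self-couplings or ghosts, and the $\gamma_5$-even part of the triangles. The hypercharge field neither couples to nor mixes with $W^a$ here. All these terms therefore equal $C_Aab$ times the Born amplitude times one function of $L$, which is the same in any gauge theory.

We write this function as $2(L-\frac53)k_A+g_A(L)$. Here $k_A=\frac{85}{9}+\pi^2-\frac{11}{3}L$ is its one-loop analogue~\cite{JKPS}, and $k_0=2k_A+\frac16(L-\frac83)$.

Through two loops the anomalous dimension of $H$ is that of the two form factors, plus terms linear in $\ell_t$ and $\ell_u$~\cite{IR}. Classes (a) and (d) account for these. The remaining terms, multiplied by $g^2$, must be independent of $\mu$. Since $d\ln a/d\ln\mu^2$ contains the two-loop term $5C_Aab$~\cite{MV}, we obtain $g_A(L)=5L+g_A(0)$.

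The number $g_A(0)$ can be read off from the two-loop QCD four-quark amplitude~\cite{QCD} at any one value of $\hat t/\hat s$. We use the Regge limit $|\hat t|\gg-\hat s>0$, with $\mu^2=-\hat s$. By Eqs.~(21)--(24) of Ref.~\cite{FGMMV}, the $n_f$ terms of the infrared-subtracted, signature-odd amplitude are, through two loops, those of the Born amplitude times $D_q^2\exp(C_A\hat\alpha_g\ell_+/2)$. The coefficients in powers of $\alpha_s/\pi$, at $\ep=0$, are
\begin{align}
D_q^{(1)}&=C_A\left(\tfrac{85}{72}+\tfrac34\zeta_2\right)+C_F\left(\tfrac14\zeta_2-2\right)-\tfrac5{36}n_f,
\qquad \hat\alpha_g^{(1)}=0,\qquad \hat\alpha_g^{(2)}\big|_{n_f}=-\tfrac7{54}n_f,\nonumber\\
D_q^{(2)}\big|_{n_f}&=-C_An_f\left(\tfrac{385}{432}+\tfrac5{16}\zeta_2+\tfrac7{24}\zeta_3\right)
+C_Fn_f\left(\tfrac{505}{648}+\tfrac18\zeta_2+\tfrac{19}{72}\zeta_3\right)+\tfrac{25}{864}n_f^2 .
\end{align}
The $n_f$ terms in the coefficient of $\hat a^2$ in $D_q^2$ are thus
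\begin{equation}
-C_An_f\left(\tfrac{2735}{81}+\tfrac{40}{3}\zeta_2+\tfrac{28}{3}\zeta_3\right)
+C_Fn_f\left(\tfrac{2740}{81}+\tfrac{26}{9}\zeta_2+\tfrac{76}{9}\zeta_3\right)+\tfrac{100}{81}n_f^2 .
\label{eq:regge}
\end{equation}
For $|X|\to\infty$ one has $R_1\to0$ and $\Phi\to\frac16\ell^3+\frac12\pi^2\ell$. At $L=0$ this gives $E_1\to\frac{28}{9}\ell$, so the box functions leave no constant. In QCD $b=\frac23n_f\hat a$, and the $C_An_f$ term of Eq.~(\ref{eq:regge}) must equal $\frac23C_An_f[g_A(0)-\frac{10}{3}(\frac{85}{9}+6\zeta_2)]$. Therefore
\begin{equation}
g_A(0)=-\tfrac{115}{6}-14\zeta_3 .
\end{equation}
The sum of the five classes is Eq.~(\ref{eq:h2}). This completes the derivation of Eq.~(\ref{eq:main}).

\section{Phenomenological results}

\subsection{Preliminaries}

For illustration we take the rounded values
\begin{equation}
M_W=80.4~{\rm GeV},\quad \mu=M_Z=91.2~{\rm GeV},\quad m_t=173~{\rm GeV},\quad
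a=2.7\times10^{-3},\quad a'=0.3\,a,
\end{equation}
and $a_t=a\,m_t^2/(2M_W^2)$. All numbers in this paper come from substituting these values by hand into the formulas of Sec.~II. A precision application would obtain $g$ and $g'$ from measured quantities through the known two-loop relations~\cite{KPV}.

\subsection{Comparison with earlier calculations}

The mass-dependent functions pass three tests.

First, the poles in Eq.~(\ref{eq:poles}) are opposite to those generated by the fermionic two-loop cusp and quark anomalous dimensions~\cite{IR}, as they must be.

Second, take one massive Abelian boson, one massless Dirac fermion in the loop, and $\mu=M$. Our expressions give
\begin{equation}
\tfrac43(v_1+F_1)=-\tfrac49L^3+\tfrac{38}{9}L^2-\tfrac{34}{3}L+\tfrac{115}{9}+\tfrac{16}{27}\pi^2 .
\end{equation}
This agrees with Eq.~(16) of Ref.~\cite{FKM}, including the constant. That result was obtained from the exact two-loop form factor, without the use of factorization.

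Third, at $\mu=m_t$ we have $\frac43F_\gamma=-\frac{112}{27}L+\frac{875}{54}+\frac59\pi^2-\frac{52}{9}\zeta_3$. This is the matching coefficient for a secondary massive quark in QCD~\cite{mass}.

In the hard part, only the $C_An_f$ term of Eq.~(\ref{eq:regge}) was used as input. Classes (a) and (b) predict the $C_Fn_f$ coefficient
\begin{equation}
\tfrac23\left[2v_1-\tfrac{10}{3}v_0-\tfrac{55}{4}+12\zeta_3\right]_{L=0}
=\tfrac{2740}{81}+\tfrac{26}{9}\zeta_2+\tfrac{76}{9}\zeta_3 .
\end{equation}
This agrees with Eq.~(\ref{eq:regge}), as does the $n_f^2$ coefficient $(10/9)^2$. The agreement also confirms that the subtraction conventions coincide. The limit of $E_1$ gives the term $-\frac{56}{27}\hat a^2C_An_f\,\ell_+/2$, which reproduces the $n_f$ part of $\hat\alpha_g^{(2)}$. The real part of $R_0$ is Eq.~(40) of Ref.~\cite{JKPS}. The Yukawa term is checked in Appendix~\ref{app:yuk}.

\subsection{Size of the corrections at high transverse mass}

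For scattering at $90^\circ$, $M_T=\sqrt{\hat s}$ and $\ell_t=\ell_u=-\ln2+i\pi$. With $\Lambda=\ln(\hat s/M_Z^2)$, Eq.~(\ref{eq:main}) gives
\begin{equation}
{\rm Re}\,\delta_F^{(2)}\approx a^2\left(-8.39\,\Lambda^3+6.4\,\Lambda^2+18\,\Lambda+37\right).
\label{eq:num}
\end{equation}
Table~\ref{tab:num} lists the four terms. Between 1 and 3~TeV the last two amount to about $0.1\%$ of the Born amplitude. They thus change the interference with the Born term by about $0.2\%$ of the Born cross section.

These numbers refer to the subtracted amplitude at $\mu=M_Z$. A prediction for the $M_T$ distribution also needs the square of the one-loop amplitude, the bosonic term $\delta_B^{(2)}$, and real radiation.

\begin{table}
\caption{The terms of Eq.~(\ref{eq:num}), in per cent. Each entry is rounded separately.}
\label{tab:num}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$M_T$ (TeV) & $\Lambda^3$ & $\Lambda^2$ & $\Lambda$ & constant & sum\\ \hline
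1 & $-0.67$ & $0.11$ & $0.06$ & $0.03$ & $-0.48$\\
2 & $-1.44$ & $0.18$ & $0.08$ & $0.03$ & $-1.16$\\
3 & $-2.09$ & $0.23$ & $0.09$ & $0.03$ & $-1.74$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}

Equations~(\ref{eq:amp}) and (\ref{eq:main}) give all two-loop EW corrections with closed fermion loops to the charged-current Drell--Yan amplitude, at leading power in the high-energy expansion. For this class they extend the non-resonant corrections of Refs.~\cite{DK,BW} by one loop, in the region where those corrections are largest. They go beyond the existing two-loop logarithmic results by including the non-logarithmic term, with exact mass ratios and $\gamma Z$ mixing.

The mass dependence enters through two moments of the gauge boson propagators. The functions $d^{(2)}_{VV'}$ do not depend on the process, so Eq.~(\ref{eq:dip}) also applies to other amplitudes with massless external fermions. The non-logarithmic bosonic two-loop term and the power corrections remain to be computed.

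\appendix

\section{The single-exchange kernel}
\label{app:kernel}

Set $\mu=1$ and $Q^2=e^L$. Consider the massless one-loop vertex with the boson propagator $\kappa^{-1-\rho}$, and put $w=\rho+\ep$. With Feynman parameters $x+y+z=1$ it equals
\begin{align}
V(w)&=2e^{\ep\gamma_E}Q^{-2w}\frac{\Gamma(1+w)}{\Gamma(1+\rho)}\int dy\,dz\;x^\rho(yz)^{-w}
\Big[\frac{(1-\ep)^2}{w}-(1-\ep)-\frac{x}{yz}\Big]
=-\frac{2}{w^2}Q^{-2w}{\cal G}(w),\nonumber\\
{\cal G}(w)&=\frac{e^{\ep\gamma_E}\Gamma(1+w)\Gamma(1-w)^2}{\Gamma(3-w-\ep)}
\big[(1-\ep)(2-\ep)+\ep w(2-\ep-w)\big].
\end{align}
One finds ${\cal G}(0)=n_\ep$ and ${\cal G}'(0)=n_\ep h_\ep$.

The vertex with a boson of mass $m$ is $\int\frac{d\rho}{2\pi i}\Gamma(-\rho)\Gamma(1+\rho)m^{2\rho}V$. At leading power two poles contribute. The pole at $\rho=0$ is the hard part. The infrared pole at $w=0$ is the soft and collinear part of the vertex. The wave function factor is minus the vertex at $Q^2=0$, and supplies the ultraviolet pole at $w=0$ with the same sign. Hence
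\begin{align}
d\Big[\frac1{\kappa+m^2}\Big]&=-\mathop{\rm Res}_{w=0}\;\Gamma(\ep-w)\Gamma(1-\ep+w)\,m^{2(w-\ep)}V(w)\nonumber\\
&=2n_\ep\frac{\pi\,m^{-2\ep}}{\sin\pi\ep}\big[\ln m^2+\pi\cot\pi\ep-L+h_\ep\big].
\end{align}
This equals the right-hand side of Eq.~(\ref{eq:kernel}) for $P=1/(\kappa+m^2)$. The propagators of Sec.~II\,B are superpositions of such terms and of their derivatives with respect to $m^2$. Equation~(\ref{eq:kernel}) follows by linearity.

\section{The box contribution}
\label{app:box}

These integrals also occur in the QCD amplitudes of Ref.~\cite{QCD}. We derive them here because we need each box with its own coupling factor. Set $\mu=1$ and take $S=-\hat s$, $T=-\hat t$ and $U=-\hat u$ positive. The physical region is reached by $S\to-\hat s-i0$.

Give one boson line the power $1+\rho$, and put $w=\rho+\ep$ and $\sigma=w+\ep$. By Eq.~(\ref{eq:Pinf}), a renormalized fermion loop on that line turns a box $B(\rho)$ into
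\begin{equation}
\frac{B(0)-fB(\ep)}{\ep}.
\label{eq:ins}
\end{equation}
The $k^\mu k^\nu$ part of the insertion cancels both fermion propagators. It leaves an angle-independent term with opposite signs in the two boxes, which belongs to class (e).

For two left-handed lines in four dimensions,
\begin{equation}
\gamma_\nu\sla a\gamma_\mu\otimes\gamma^\nu\sla b\gamma^\mu=4(a\cdot b)\,\Gamma_0,\qquad
\gamma_\nu\sla a\gamma_\mu\otimes\gamma^\mu\sla b\gamma^\nu=4\,\sla b\otimes\sla a,\qquad
\sla p_3\otimes\sla p_1=\tfrac12T\,\Gamma_0,
\end{equation}
where $\Gamma_0=\gamma_\mu\otimes\gamma^\mu$ and $a,b$ are any two momenta. Let $x_{1,2}$ and $y_{1,2}$ be the Feynman parameters of the bosons and fermions, and $l$ the shifted loop momentum.

These identities may be used here for the following reason. In every term without a factor $y_1y_2$ or $l^\mu l^\nu$, the Dirac equation shortens one spinor chain to a single matrix, and the identities are exact. The other terms have finite integrals. The error in them is ${\cal O}(\ep)$, and remains so in Eq.~(\ref{eq:ins}).

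Let $J[\cdot]$ be the Euclidean box integral with the indicated numerator. Relative to the Born term, the boxes are
\begin{equation}
B_t=-S\,J[2T(1-y_1)(1-y_2)-l^2],\qquad B_u=2SU\,J[1]-4SC_0\equiv E(U/S).
\end{equation}
The triangle $C_0$ is given by
\begin{equation}
SC_0=p\,\frac{\Gamma(1+w)\Gamma(-w)\Gamma(-\ep)}{\Gamma(1-\sigma)},\qquad
p=\frac{e^{\ep\gamma_E}S^{-w}}{\Gamma(1+\rho)}.
\end{equation}
For $X=T/S$, a Mellin--Barnes splitting of the denominator $Sx_1x_2+Ty_1y_2$ gives
\begin{align}
ST\,J[1]&=\frac{p}{\Gamma(-\sigma)}\int\frac{dz}{2\pi i}X^zK(z),\qquad 0<{\rm Re}\,z<\min(-w,-\ep),\nonumber\\
K(z)&=\Gamma(1-z)\Gamma(z)^2\Gamma(1+w+z)\Gamma(-w-z)\Gamma(-\ep-z).
\label{eq:MB}
\end{align}
Moving the contour past $z=-w$ and $z=-\ep$, we find for $\rho={\cal O}(\ep)$
\begin{align}
E(X)={}&\frac{2e^{\ep\gamma_E}S^{-w}}{\Gamma(-\sigma)}
\Big[\frac{X^{-w}}{\rho}\Gamma(1+w)\Gamma(-w)^2+X^{-\ep}\Gamma(1+\ep)\Gamma(-\ep)^2\Gamma(-\rho)\Big]\nonumber\\
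&-4SC_0-2\sigma\Phi+{\cal O}(\ep^2),\qquad
\Phi=\int_{{\rm Re}\,z=1/2}\frac{dz}{2\pi i}\frac{X^z}{z}\frac{\pi^3}{\sin^3\pi z}.
\end{align}
The residues at $z=1,2,\dots$ sum to the expression for $\Phi$ in Eq.~(\ref{eq:ang}). With $\ell=\ln X$, the angle-dependent terms of $E$ are
\begin{align}
\rho=0:&\qquad S^{-\ep}\Big[-\frac{4\ell}{\ep}+\ep\left(\tfrac23\ell^3+14\zeta_2\ell-4\Phi\right)\Big],\nonumber\\
\rho=\ep:&\qquad S^{-2\ep}\Big[-\frac{3\ell}{\ep}+\ep\left(\ell^3+\tfrac{39}{2}\zeta_2\ell-6\Phi\right)\Big].
\end{align}
The finite part of the first line is the term $4L\ell$ of Eq.~(\ref{eq:h1}).

At two loops we insert these expressions in Eq.~(\ref{eq:ins}). We must also subtract the one-loop infrared operator acting on the Born term with a fermion loop. This adds $-2\ell(fS^{-\ep}-1)/\ep^2$. The total is
\begin{equation}
-\frac{\ell}{\ep^2}+\frac{5\ell}{3\ep}+E_1(X),
\end{equation}
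and the poles are removed by the two-loop term of ${\bf Z}$.

In $B_t$, a factor $y_1$ or $y_2$ replaces $1/\Gamma(-\sigma)$ in Eq.~(\ref{eq:MB}) by $z/\Gamma(1-\sigma)$. A factor $y_1y_2$ replaces it by $z^2/\Gamma(2-\sigma)$. In these terms we move the contour to ${\rm Re}\,z=-\frac12$. The residue at $z=0$ contributes $+4SC_0$. At $\ep=0$, the integrand of $SJ[l^2]$ on the same contour is $-2pzX^zK/\Gamma(2-\rho)$. Thus $B_t=-E(X)+R$, where $R$ is finite, and at $\ep=0$
\begin{equation}
R(\rho)=\frac{2S^{-\rho}}{\Gamma(1+\rho)\Gamma(2-\rho)}\int_{{\rm Re}\,z=-1/2}\frac{dz}{2\pi i}\,
\frac{\pi^3X^z\,(1-2\rho-z)}{\sin^2\pi z\;\sin\pi(z+\rho)}.
\end{equation}
On this contour
\begin{equation}
\phi\equiv\int\frac{dz}{2\pi i}\frac{\pi^3X^z}{\sin^3\pi z}=-\frac{\ell^2+\pi^2}{2(1+X)}.
\end{equation}
Hence $R(0)=2(1-\partial_\ell)\phi=R_0$. An integration by parts in $z$ gives $R'(0)=(1-L-\frac13\ell)R_0-\frac{10}{3}\phi$. Equation~(\ref{eq:ins}) then yields $-\frac53R(0)-R'(0)=R_1$.

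The angle-independent part of $E$ enters $B_t$ and $B_u$ with opposite signs, as was used in Sec.~II\,C.

\section{The Yukawa contribution}
\label{app:yuk}

The vacuum graph formed by a left-handed quark, $t_R$ and a scalar has the Euclidean integrand $-y_t^2\,{\rm tr}[\sla k^{-1}(\sla k-\sla l)^{-1}]/l^2$, with ${\rm tr}\,1=2$. The $W$ couples to the lines $k$ and $l$ with the same generator. Isospin and color give a factor $\frac32$.

We attach two $W$ bosons of momentum $q$, set $q^2=1$, and contract their indices. The self-energy is $(q^2\delta_{\mu\nu}-q_\mu q_\nu)\Pi_y$, with
\begin{equation}
\Pi_y=-\frac32\,aa_t\,e^{-2\ep L}\,\frac{I_1+I_2+I_3}{3-2\ep}.
\end{equation}
The seagull graph is scaleless. With $k'=k+q$ and $l'=l+q$, the others are
\begin{align}
I_1&=2\iint\frac{{\rm tr}[\sla k^{-1}\gamma_\mu\sla k'^{-1}\gamma_\mu\sla k^{-1}(\sla k-\sla l)^{-1}]}{l^2}
=(2-2\ep)\,G\,(G_1-G_0),\nonumber\\
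I_2&=2\iint\frac{{\rm tr}[\sla k^{-1}(\sla k-\sla l)^{-1}]\,(l+l')^2}{l^4\,l'^2}=2G\,(G_1-2G_0),\nonumber\\
I_3&=2\iint\frac{{\rm tr}[\sla k'^{-1}(\sla l+\sla l')\sla k^{-1}(\sla k-\sla l)^{-1}]}{l^2\,l'^2}=4GG_0-2G^2 .
\end{align}
Here $G$, $G_1$ and $G_0$ are the massless one-loop two-point integrals with powers $(1,1)$, $(1+\ep,1)$ and $(\ep,1)$.

The integrals $I_1$ and $I_2$ follow by doing the inner self-energy first. For $I_3$, put $\Delta=(k-l)^2$. The numerator trace is
\begin{equation}
k^2l'^2+k'^2l^2-2l^2l'^2+\Delta\,(k^2+k'^2+2l^2+2l'^2-2)-2\Delta^2 .
\end{equation}
Each of the first two terms gives $GG_0$. The terms $-2\Delta$ and $-2\Delta^2$ give $-2G^2$ and $G^2$. The remaining terms are scaleless.

The standard expressions for the two-point integrals give
\begin{equation}
G=\frac1\ep+2+{\cal O}(\ep),\qquad
\frac{G_1}{G}=\frac{1-2\ep}{2(1-3\ep)}+{\cal O}(\ep^3),\qquad G_0=-\frac{\ep\,G_1}{2-3\ep}.
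\end{equation}
Therefore $I_1+I_2+I_3=G^2\left(\frac32\ep+\frac{23}{4}\ep^2+\dots\right)$, and
\begin{equation}
-\Pi_y=\frac32\,aa_t\Big(\frac1{2\ep}+\frac{17}{4}-L\Big).
\end{equation}
The pole is removed by the renormalization of $g$. The finite part is the Yukawa term of Eq.~(\ref{eq:h2}). Its logarithm reproduces the known term $-\frac32aa_t$ in $d\ln a/d\ln\mu^2$~\cite{MV}.

\end{document}
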